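\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ot}{\otimes}
\newcommand{\lec}{\lesssim}
\newcommand{\La}{\Lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sw}{\mathsf w}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\div}{\operatorname{div}}

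\begin{document}
\title{The far field of small exterior Navier--Stokes flows\\ without time periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spatial asymptotics of small solutions of the 3D Navier--Stokes equations in an exterior domain, with arbitrary dependence on $t\in\R$. The leading term is the flow driven by a time-dependent point force. If the flux vanishes, the remainder is $O(|x|^{-2}(\log|x|)^{1/4})$ uniformly in time, and the exponent $1/4$ is optimal. If the flow is also time-periodic, the leading term is a Landau solution and the logarithm is absent. Finally, we give a necessary and sufficient condition for a general small flow to approach a Landau solution, and to do so at a prescribed rate.
\end{abstract}

\section{Introduction}

We study solutions of the Navier--Stokes equations
\begin{equation}\label{NS}
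\pd_tu-\Delta u+(u\cdot\nb)u+\nb p=f_0+\nb\cdot F,\qquad \div u=0,
\end{equation}
in the sense of distributions, for $t\in\R$ and $x\in\R^3$ with $|x|>R$. Here $(\nb\cdot F)_j=\pd_iF_{ij}$. No condition is imposed at $|x|=R$, so the results apply to any exterior domain and to boundary data which do not decay in time. We ask how $u$ behaves as $|x|\to\infty$, uniformly in $t$.

For steady flows the answer involves the Landau solutions \cite{Landau}. These solve the steady equations in $\R^3$ with the force $b\delta_0$, and can be written as
\begin{equation}\label{Landau}
U^b=-2\nb\log(|x|-c\cdot x)+\frac{2(1-|c|^2)\,x}{(|x|-c\cdot x)^2},\qquad
b=16\pi c\sum_{j\ge0}\Big(\frac43-\frac1{2j+3}\Big)|c|^{2j},\quad |c|<1.
\end{equation}
Following work of Finn \cite{Finn} and Nazarov and Pileckas \cite{NP}, Korolev and \v Sver\'ak \cite{KS} proved that a steady flow satisfies $u=U^b+O(|x|^{-\alpha})$, $1<\alpha<2$, under a smallness condition depending on $\alpha$. They conjectured that $\alpha=2$ is allowed. Jia and \v Sver\'ak \cite{JS} recently proved this for small steady flows with zero flux.

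For time-dependent flows, Galdi and Sohr \cite{GS} constructed periodic solutions of size $|x|^{-1}$. Kang, Miura and Tsai \cite{KMT} constructed solutions of this size for general small non-decaying data. They proved $u=U^b+O(|x|^{-\alpha})$, $\alpha<2$, when the flow is time-periodic \cite[Theorem 1.2]{KMT}. Forces of critical decay were treated by Decaster and Iftimie \cite{DI} in the steady case and by Aoyama \cite{Ao} in the periodic case, again with $\alpha<2$. In this paper we remove the periodicity assumption from the theorem of \cite{KMT} and, for zero flux, find the optimal remainder.

Our hypothesis is that, for some $a>1$,
\begin{equation}\label{H}
\sup_{t\in\R}\Big\{\sup_{|x|>R}\big(|x||u|+|x|^{2+a}|f_0|+|x|^{1+a}|F|\big)+\sup_{R<|x|<R+1}\big(|\nb u|+|p|\big)\Big\}\le\e .
\end{equation}
By \cite[Lemma 3.1]{KMT}, the term $|x||u|$ may be replaced by the $L^{3,\infty}$ norm of $u(t)$. Fix a smooth radial function $\zeta$ with $\zeta=0$ for $|x|\le R+\frac14$ and $\zeta=1$ for $|x|\ge R+\frac34$. With $T_{ij}=p\delta_{ij}+u_iu_j-\pd_iu_j-\pd_ju_i-F_{ij}$, the \emph{net force} and the maximal \emph{flux} are
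\[
\beta_{0j}(t)=\int(T_{ij}\pd_i\zeta+\zeta f_{0j})\,dx,\qquad
\Phi=\sup_t\Big|\int u\cdot\nb\zeta\,dx\Big| .
\]
For small $\beta\in L^\infty(\R;\R^3)$, let $V^\beta$ be the small solution of
\[
\pd_tV-\Delta V+\nb\cdot(V\ot V)+\nb P=\beta(t)\delta_0,\qquad \div V=0\qquad\text{in }\R\times\R^3
\]
given by Lemma \ref{lem:V}. Flows of this kind were studied by Cannone and Karch \cite{CK}. If $\beta\equiv b$, then $V^\beta=U^b$. A different choice of $\zeta$ changes $\beta_0$ by the derivative of a bounded function. We therefore allow any $\beta$ with
\begin{equation}\label{adm}
\|\beta-\beta_0\|_\infty+\sup_{t_1<t_2}\Big|\int_{t_1}^{t_2}(\beta-\beta_0)\,dt\Big|\le\e ,
\end{equation}
for instance $\beta=\beta_0$. Let $\osc\beta=\sup_{t,s}|\beta(t)-\beta(s)|$.

\begin{theorem}[Spatial asymptotics]\label{th1}
Given $R>0$ and $a>2$, there exist $\e_1,C>0$ with the following property. If $(u,p)$ solves \eqref{NS}, and \eqref{H} and \eqref{adm} hold with $\e\le\e_1$, then for all $t\in\R$ and $|x|>R$
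\begin{equation}\label{main}
|u(t,x)-V^\beta(t,x)|\le\frac{C\e}{|x|^2}\Big\{\big(1+(\osc\beta)^2\log(2+|x|)\big)^{1/4}+\Phi\log(2+|x|)\Big\}.
\end{equation}
\end{theorem}

\noindent{\it Comments for Theorem \ref{th1}:}
\begin{enumerate}
\item Suppose that the flow and the force have period $L$. After multiplying $\e$ by $C(1+L)$, we may take for $\beta$ the time average $b$ of $\beta_0$. Then
\[
|u(t,x)-U^b(x)|\le C\e|x|^{-2}\big(1+\Phi\log(2+|x|)\big).
\]
For $\Phi=0$ this is the endpoint $\alpha=2$ of \cite[Theorem 1.2]{KMT}. It contains the $O(|x|^{-2})$ bound of \cite{JS}, though not the finer steady expansion given there.
\item Under the no-slip condition $\Phi=0$. For nonzero flux, a term $|x|^{-2}\log|x|$ appears already in formal expansions of steady jets \cite{GY}. We do not study the optimality of the last term in \eqref{main}, and we do not treat large flows.
\item The proof follows the dipole moment of $u-V^\beta$ from scale to scale. At distance $r$ it evolves approximately as for the Landau solution whose force is the average of $\beta$ over a time $r^2$. The errors made at different scales are summed by a square function estimate. This way of handling coefficients which vary from scale to scale is familiar from elliptic theory \cite{FKP}.
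\end{enumerate}

Our second result shows that the steady rate $|x|^{-2}$ fails for general flows with zero flux, and that the first term in \eqref{main} is sharp in both $|x|$ and $\e$.

\begin{theorem}[Optimality]\label{th2}
Let $R=1$. There is $c_0>0$ such that for every sufficiently small $\e>0$ there is a solution of \eqref{NS} satisfying \eqref{H}, with $f_0=0$, $F=0$ and $\Phi=0$, for which
\[
\limsup_{|x|\to\infty}\ \sup_{t\in\R}\ \frac{|x|^2|u(t,x)-V^\beta(t,x)|}{(\log|x|)^{1/4}}\ \ge\ c_0\,\e^{3/2}
\]
for every $\beta$ satisfying \eqref{adm}.
\end{theorem}

\noindent{\it Comment for Theorem \ref{th2}:} The example has a constant torque, and the average of its force over a time $r^2$ rotates slowly as $\log r$ increases. Heuristically, the torque keeps the axis of the jet at a fixed distance from the origin. As the axis turns, the apparent source of the jet moves outwards along the involute of a circle.

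\medskip
Our last result identifies the condition that replaces periodicity when a Landau profile is wanted.

\begin{theorem}[Criterion for a Landau profile]\label{th3}
Given $R>0$ and $a>1$, there exists $\e_2>0$ with the following property. Let $(u,p)$ solve \eqref{NS} and satisfy \eqref{H} with $\e\le\e_2$. For $b\in\R^3$ put $\varrho(L)=\sup_t|\int_t^{t+L}(\beta_0-b)\,ds|$. Then, as $|x|\to\infty$ and $L\to\infty$:

(i) $\sup_t|u(t,x)-U^b(x)|=o(|x|^{-1})$ if and only if $\varrho(L)=o(L)$.

(ii) For $1<\alpha<2$ with $\alpha\le a$, $\sup_t|u(t,x)-U^b(x)|=O(|x|^{-\alpha})$ if and only if $\varrho(L)=O(L^{(3-\alpha)/2})$.
\end{theorem}

\noindent{\it Comment for Theorem \ref{th3}:} In the periodic case $\varrho$ is bounded when $b$ is the mean force, and (ii) with $\alpha=a<2$ gives the rate of \cite{KMT}. Part (i) applies whenever $\beta_0$ is uniformly almost periodic. For $a\ge2$, one threshold $\e_2$ serves for all $\alpha<2$.

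\medskip
Section \ref{S2} collects facts on the Stokes system and on Landau solutions. Section \ref{S3} contains the main linear estimate. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\medskip
\noindent{\it Notation.} We write $r=|x|$, $\hat x=x/r$, $\langle x\rangle=1+r$, $d\mu=|x|^{-3}dx$ and $\rho_*=\max(\rho,1/\rho)$. The indicator of $\{|x|<\rho\}$ is $1_\rho$. The space $X_\alpha$ has the norm $\sup_{t,x}|x|^\alpha|f(t,x)|$, taken over $\R\times\R^3$. We put $B_Vw=V\ot w+w\ot V$. The symmetric and antisymmetric parts of a matrix are $F^+$ and $F^-$, and $\M=\M^+\oplus\M^-$ is the space of traceless $3\times3$ matrices. We denote by $\cI f(t,r)$ the traceless part of $\int_{S^2}f(t,r\theta)\,d\theta$. In Sections \ref{S2}, \ref{S3} and \ref{S5} the constants in $\lec$ are absolute.

\section{Preliminaries}\label{S2}

\subsection{Stokes system}

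The fundamental tensor $S$ of the Stokes system satisfies \cite{Sol}
\begin{equation}\label{Sest}
|\nb^l\pd_s^kS(s,x)|\le C_{k,l}(|x|+\sqrt s)^{-3-l-2k},\qquad s>0 .
\end{equation}
Define $K$ by $(K(s,x)F)_k=-\pd_iS_{kj}(s,x)F_{ij}$. It annihilates the identity matrix. The steady kernels are $S^0=\int_0^\infty S\,ds=(I+\hat x\ot\hat x)/(8\pi r)$ and $K^0=\int_0^\infty K\,ds$. Put
\[
(S*\beta)(t,x)=\int_0^\infty S(s,x)\beta(t-s)\,ds,\qquad
\Theta F(t,x)=\int_0^\infty\!\!\int K(s,x-y)F(t-s,y)\,dy\,ds .
\]
By \eqref{Sest}, and an integration by parts for the second line,
\begin{gather}
\|S*\beta\|_{X_1}\lec\|\beta\|_\infty,\qquad \|\Theta F\|_{X_\alpha}\lec\|F\|_{X_{\alpha+1}}\quad(1\le\alpha\le\tfrac74),\label{Theta}\\
|S*\beta(t,x)|\lec\int_0^\infty(|x|+\sqrt s)^{-5}\Big|\int_{t-s}^t\beta\Big|\,ds .\label{parts}
\end{gather}
The field $v=S*\beta+\Theta F$ solves
\begin{equation}\label{Stokes}
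\pd_tv-\Delta v+\nb\pi=\beta\delta_0-\nb\cdot F,\qquad\div v=0\qquad\text{in }\R\times\R^3 .
\end{equation}
If $F\in X_2$, it is the only solution in $X_1$. Indeed, mollify the difference of two solutions. Its curl is a bounded entire caloric function which decays in $x$, so it vanishes. The mollified difference is then harmonic and decaying, hence zero.

We call an operator $\cH f(t,x)=\int_0^\infty\!\int H(s,x,y)f(t-s,y)\,d\mu(y)\,ds$ \emph{admissible} if $H(\rho^2s,\rho x,\rho y)=\rho^{-2}H(s,x,y)$ and
\begin{equation}\label{admk}
\int_0^\infty|H(s,x,y)|\,\frac{|x|+|y|+\sqrt s}{|x|+|y|}\,ds\lec k(x,y):=\frac{|x||y|}{|x-y|^2}.
\end{equation}
Its steady version $\cH^0$ acts at each fixed time, with the kernel $H^0=\int_0^\infty H\,ds$. Note that
\begin{equation}\label{Schur}
\int k(x,y)\,(|y|/|x|)_*^{3/4}\,d\mu(y)\lec1 .
\end{equation}
We use two such operators, $\cQ$ and $\cR$, with kernels
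\[
H_\cQ=|x||y|K(s,x-y),\qquad H_\cR=|x|^2\big(K(s,x-y)-1_{\{|y|<|x|\}}K(s,x)\big).
\]
Both satisfy \eqref{admk} by \eqref{Sest}; for $H_\cR$ and $|y|<|x|/2$ one uses the mean value theorem. Clearly $|x|\Theta F=\cQ(|x|^2F)$.

For $G\in X_{5/2}$ let $w=\Theta G$, $\sw=|x|^2w$ and $\sG=|x|^3G$. The \emph{moment} $m(t,r)$ of $G$ is the traceless part of $\int_{|y|<r}G(t,y)\,dy$. Then
\begin{equation}\label{split}
\sw=\cK m+\cR\sG,\qquad r\pd_rm=\cI\sG,\qquad\text{where }\ \cK m=\int_0^\infty r^2K(s,x)\,m(t-s,r)\,ds .
\end{equation}
We measure $m$ through its integrals over time intervals $I$:
\[
\|m\|_*=\sup_{r,I}\frac1{|I|+r^2}\Big|\int_Im(t,r)\,dt\Big| .
\]

\begin{lemma}\label{lem:m}
For $s_0\ge0$ and every interval $I$,
\begin{gather}
\Big|\int_{s_0}^\infty r^2K(s,x)\,m(t-s,r)\,ds\Big|\lec\frac{r^2}{r^2+s_0}\|m\|_*,\label{Km}\\
\Big|\int_Im(t,r)\,dt\Big|\lec(|I|+r^2)\sup_{t,\ |x|<2r}(|\sw|+|\sG|).\label{mw}
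\end{gather}
\end{lemma}

\begin{proof}
For \eqref{Km}, integrate by parts in $s$ and use $|\pd_sK|\lec(r+\sqrt s)^{-6}$. For \eqref{mw}, given $E\in\M$, choose a smooth divergence-free $\varphi$ supported in $|x|<2$ with $\pd_i\varphi_j=E_{ij}$ for $|x|\le1$. Test the Stokes system for $w$ with $r\varphi(x/r)$ and integrate over $I$.
\end{proof}

\subsection{Flows driven by a point force}

Let $\vartheta(t,x)=(|x|/(|x|+\sqrt{t_+}))^{1/2}$, where $t_+=\max(t,0)$. For $s>0$ we have $\vartheta(t-s,y)^2\le\vartheta(t,x)^2(|x|+|y|+\sqrt s)/|x|$. Hence, for admissible $\cH$,
\begin{equation}\label{weight}
|f|\le\vartheta\ \text{ for }t<L\qquad\Longrightarrow\qquad|\cH f|\lec\vartheta\ \text{ for }t<L .
\end{equation}

\begin{lemma}\label{lem:V}
Let $\|\beta\|_\infty+\|h\|_{X_1}\le\e$ with $\e$ small. Then $v=S*\beta+h+\Theta(v\ot v)$ has a unique small solution in $X_1$, and $\|v\|_{X_1}\lec\e$. If $\beta^\#$ obeys the same bound and equals $\beta$ on $(0,L)$, the corresponding solution satisfies $|x||v-v^\#|\lec\e\vartheta$ for $t<L$.
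\end{lemma}

\begin{proof}
The Picard iteration converges by \eqref{Theta}. By \eqref{Sest}, $|x||S*(\beta-\beta^\#)|\lec\e\vartheta$ for $t<L$. By \eqref{weight} this bound passes to the differences of all iterates, with a uniform constant.
\end{proof}

The solution with $h=0$ is $V^\beta$. The uniqueness for \eqref{Stokes} shows that $V^b=U^b$ for small constant $b$.

\subsection{Steady perturbations of Landau solutions}

The next lemma describes the steady solutions $\sw=W^b(\hat x)r^{M^b}E$, $m=r^{M^b}E$ of \eqref{split} with $G=B_{U^b}w$. The exponents in (i), and the role of translations, were found by Jia and \v Sver\'ak \cite{JS}. We give a direct proof in the form we need.

\begin{lemma}\label{lem:M}
For small $b$ there are linear maps $M^b:\M\to\M^+$ and $W^b:\M\to L^\infty(S^2;\R^3)$, smooth in $b$, with $|M^b|\lec|b|^2$ and
\begin{equation}\label{WM}
W^b(\hat x)=K^0(\hat x)+\int H_\cR^0(\hat x,y)\,(B_{U^b}W^b)(\hat y)\,|y|^{M^b}d\mu(y),\qquad M^b=\cI B_{U^b}W^b .
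\end{equation}
For $b\ne0$ they have the following properties.

(i) The space $\M^+$ is the orthogonal sum of
\[
\M_0=\R(3b\ot b-|b|^2I),\qquad\M_1=\{e\ot b+b\ot e:e\perp b\},\qquad\M_2=\{E\in\M^+:Eb=0\}.
\]
On $\M_j$ the map $M^b$ is a real scalar $-\gamma_j(|b|)$. Here $\gamma_0=0$ and $\gamma_j=j^2|c|^2/15+O(|c|^3)$, with $c$ as in \eqref{Landau}.

(ii) There is a smooth radial function $\nu(b)$ with $\nu(0)=1$ such that, if
\[
J_\delta(b)A=\nu(b)\,\frac{Ab\ot b+b\ot Ab}{|b|^2+\delta^2},
\]
then $M^bA=-M^bJ_0(b)A$ for all $A\in\M^-$.
\end{lemma}

\begin{proof}
By \eqref{Landau}, $U^b|_{S^2}$ is analytic in $b$ near $0$. By \eqref{Schur}, the implicit function theorem gives a unique solution of \eqref{WM} near $(K^0,0)$. By uniqueness it is equivariant under $O(3)$. Under the stabilizer $O(2)$ of $b$, the spaces $\M_j$ are absolutely irreducible and pairwise inequivalent. Thus $M^b$ is a real scalar on each of them.

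\emph{Translations.} Write $U=U^b$. For $e\in\R^3$, the tensor $\pd_e(U\ot U)=B_U\pd_eU$ has zero mean on spheres. As a distribution it equals its principal value plus $\delta_0\int_{S^2}(e\cdot\theta)\,U\ot U\,d\theta$. Differentiating $U=S^0b+K^0*(U\ot U)$, we obtain
\[
r^2\pd_eU=K^0(\hat x)E_e+\cR^0(r^3B_U\pd_eU),
\]
where $E_e$ is the traceless part of $-e\ot b+\int_{S^2}(e\cdot\theta)\,U\ot U\,d\theta$. Let $z=W^bE_e-\pd_eU$ on $S^2$. Then $M^bE_e=\cI B_Uz$. Comparing with \eqref{WM}, and using $|(\rho^{M^b}-I)E_e|\lec\rho_*^{1/2}|M^bE_e|$, we get $\|z\|_\infty\lec|b|\|z\|_\infty$. So $z=0$ and $M^bE_e=0$.

The matrix $E_b$ is a nonzero element of $\M_0$, so $\gamma_0=0$. For $e\perp b$, symmetry gives
\[
-2E_e=(e\ot b-b\ot e)+\nu(b)(e\ot b+b\ot e),
\]
where $\nu$ is an even analytic function of $|b|$ with $\nu(0)=1$. Take $e=Ab/|b|^2$. Then $A-(e\ot b-b\ot e)$ is a multiple of the generator of rotations about $b$. This generator is invariant under those rotations and changes sign under the reflections fixing $b$. No nonzero symmetric matrix behaves in this way, so $M^b$ annihilates it. This proves (ii).

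\emph{Expansion in $c$.} Let $n=\hat x$ and $y=c\cdot n$. The terms of first and second order in \eqref{Landau} are
\[
rU_1=2(c+yn),\qquad rU_2=2yc+(4y^2-2|c|^2)n .
\]
Since $U_1$ is even in $x$ and $K^0$ is odd, $\cI B_{U_1}K^0=0$. Hence $|M^b|\lec|b|^2$. For $E\in\M^+$ put $q=n\cdot En$ and $l=c\cdot En$. Then $K^0E=\frac3{8\pi}v_0$ with $v_0=qn/r^2$, and $W^bE=\frac3{8\pi}(v_0+v_1)+O(|c|^2)$. Here $v_1$ is even and homogeneous of degree $-2$, and for $x\ne0$
\[
-\Delta v_1+\nb\pi_1=-\nb\cdot B_{U_1}v_0=-(4l-16qy)\,n/r^4,\qquad\div v_1=0 .
\]
This determines $v_1$, because the unforced Stokes flows of degree $-2$ are spanned by $\nb S^0$ and $\nb(1/r)$, which are odd. For a function $g$ on $S^2$,
\[
-\Delta(gn/r^2)+\nb(2g/r^3)=-(\Delta_{S^2}g+6g)\,n/r^4 .
\]
As $\Delta_{S^2}(qy)=4l-12qy$ and $\Delta_{S^2}l=-2l$, we find $v_1=(\frac83qy-\frac53l)\,n/r^2$. Therefore, up to $O(|c|^3|E|^2)$,
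\[
E:M^bE=\frac3{8\pi}\int_{S^2}E:(B_{U_2}v_0+B_{U_1}v_1)=\frac3{8\pi}\int_{S^2}\Big(8yql-\frac{20}3l^2+\frac{56}3y^2q^2-4|c|^2q^2\Big).
\]
The spherical means of $yql$, $l^2$, $y^2q^2$ and $q^2$ are $\frac2{15}|Ec|^2$, $\frac13|Ec|^2$, $\frac1{105}(2|c|^2|E|^2+8|Ec|^2)$ and $\frac2{15}|E|^2$. So the right side equals $(6|Ec|^2-4|c|^2|E|^2)/15$. Finally, $|Ec|^2=\frac12|c|^2|E|^2$ on $\M_1$ and $Ec=0$ on $\M_2$.
\end{proof}

\section{Perturbed Stokes flows}\label{S3}

In this section we estimate solutions of the equations linearized at $V^\beta$. For $\La\ge2$ let
\[
\|F\|_\La=\sup_{t,\ r<1}r^{5/2}|F|+\sum_{1\le2^j<\La}\ \sup_{t,\ 2^j\le r<2^{j+1}}r^3|F|+\La^{1/2}\sup_{t,\ r\ge\La}r^{5/2}|F| .
\]

\begin{proposition}\label{prop}
There is an absolute constant $\e_0>0$ with the following property. Let $\|\beta\|_\infty\le\e\le\e_0$, $\osc\beta\le\eta$ and $V=V^\beta$. Let $F\in X_{5/2}$, and let $w\in X_{3/2}$ solve $w=\Theta(B_Vw+F)$. Then for all $\La\ge2$
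\[
\sup_{t,\ |x|\le\La}|x|^2|w|\lec\|F\|_\La+\lambda\|F^-\|_\La,\qquad\lambda=(1+\eta^2\log\La)^{1/4}.
\]
\end{proposition}

We may assume $0<\eta\le2\e$. We first study the truncated problem
\begin{equation}\label{trunc}
w=\Theta G,\qquad G=1_\La B_Vw+F,\qquad F=0\ \text{ for }|x|\ge\La .
\end{equation}
By \eqref{Theta} it has a unique solution in $X_{3/2}$. We use the notation of \eqref{split}, and put $\sV=|x|V$ and $\sF=|x|^3F$. From \eqref{Theta}, \eqref{split} and \eqref{Km},
\begin{equation}\label{apriori}
|\sw|+|\sG|+|m|\lec\min(r,\La)^{1/2}\|F\|_\La,\qquad\|\sw\|_\infty\lec\|m\|_*+\|F\|_\La .
\end{equation}
In \S\S\ref{S31}--\ref{S33} we assume that $\beta$ and $F$, and hence $V$ and $w$, have period $L$. No constant will depend on $L$ or $\La$.

\subsection{Two norms for periodic functions}\label{S31}

Let $\E$ be the mean over a period, and let $f_\xi$, $\xi\in\frac{2\pi}L\mathbb Z$, be the Fourier coefficients of $f$. The pairing $(f,\phi)$ and the $L^p$ norms refer to $\int\E(\cdot)\,d\mu$. Put
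\[
\sigma=r|\xi|^{1/2},\qquad\chi(\sigma)=(1+\sigma)^{-4},\qquad\omega=1-\chi\sim\min(\sigma,1).
\]
The function $\chi(|\xi|^{1/2})$ is integrable and is completely monotone in $|\xi|$. So it is the Fourier transform of a bounded probability density $\kappa$ which is a mixture of Poisson kernels. In particular $\kappa$ is even and decreases in $|s|$. Since $\omega\le4\sigma$, we have $\int_{|s|>s_0}\kappa\lec s_0^{-1/2}$, and hence
\begin{equation}\label{tail}
\int\kappa(s)\min(1,\tau|s|)\,ds\lec\sqrt\tau .
\end{equation}
Define
\begin{equation}\label{semi}
[f]^2=\int\sum_\xi\omega|f_\xi|^2d\mu=\frac12\iint\kappa(s)\,\E|f(t+r^2s,x)-f(t,x)|^2\,ds\,d\mu ,
\end{equation}
and, for bounded $f$,
\[
\|f\|_\cB=\|f\|_\infty+[f],\qquad\|f\|_\cN=\sup\{|(f,\phi)|:\ \phi\in L^1,\ \|\phi\|_\cB\le1\}.
\]
We write $O_\cN(A)$ for a function whose $\cN$ norm is $\lec A$. By the second form of \eqref{semi}, $\cB$ is a Banach algebra and $[Q(f,\hat x)]\le\sup|\pd_fQ|\,[f]$. By duality,
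\begin{equation}\label{Nrules}
\|f\|_\cN\le\|f\|_{L^1},\qquad\|f\|_\cN^2\le\int\sum_\xi\omega^{-1}|f_\xi|^2d\mu,\qquad\|fg\|_\cN\lec\|f\|_\cN\|g\|_\cB .
\end{equation}
The operator $\cI$ is bounded in both norms. Since $\omega(\rho\sigma)\le\rho_*\omega(\sigma)$, the dilation $f\mapsto f(t,\rho x)$ has norm at most $\rho_*^{1/2}$ in both.

\begin{lemma}\label{lem:H}
If $\cH$ is admissible, then $\cH$ and $\cH^0$ are bounded on $\cB$ and on $\cN$, and $\cH f=\cH^0f+O_\cN([f])$.
\end{lemma}

\begin{proof}
Let $H_\xi=\int_0^\infty He^{-i\xi s}ds$ and $\rho=|y|/|x|$. Let $\omega_x$, $\omega_y$ be the values of $\omega$ at $x$, $y$. By \eqref{admk} and $|e^{-i\xi s}-1|\le2\min(1,|\xi s|^{1/2})$,
\[
|H_\xi|\lec k,\qquad|H_\xi-H^0|\lec k\max(\omega_x,\omega_y)\le k\rho_*^{1/2}(\omega_x\omega_y)^{1/2}.
\]
Also $(\omega_x/\omega_y)^{\pm1/2}\le\rho_*^{1/2}$. Schur's test with \eqref{Schur} now bounds $\cH$, $\cH^0$ and their adjoints on $L^1$, on $L^\infty$ and in $[\,\cdot\,]$. It also gives $|((\cH-\cH^0)f,\phi)|\lec[f][\phi]$.
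\end{proof}

The next lemma freezes slowly varying parameters.

\begin{lemma}\label{lem:freeze}
Let $\cH$ be admissible. Let $Q(b,\hat x)$ and $M(b)$ be matrix functions with bounded $C^2$ norms in $b$ on a ball, and $|M|\le\frac18$. Let $b(t,r)$, with values in that ball, and $n(t,r)$ be bounded together with $r\pd_rb$ and $r\pd_rn$, and let $\|b\|_\cB\le1$. Then
\[
\cH^0\big(Q(b,\hat x)n\big)=\Big(\int H^0(\hat x,y)Q(b,\hat y)|y|^{M(b)}d\mu(y)\Big)n+O_\cN(A),
\]
where $A=\|n\|_\cB\|r\pd_rb\|_\cN+\|r\pd_rn-M(b)n\|_\cN$. On the right side $b$ and $n$ are evaluated at $(t,|x|)$.
\end{lemma}

\begin{proof}
Fix $y$ and let $\rho=|y|$. For $\tau$ between $1$ and $\rho$ put $Q_\tau(b)=Q(b,\hat y)(\rho/\tau)^{M(b)}$ and $f_\tau(t,r)=(Q_\tau(b)n)(t,\tau r)$. By scaling, the error to be estimated is $\int H^0(\hat x,y)(f_\rho-f_1)\,d\mu(y)$. Now $\tau\pd_\tau f_\tau$ is the dilate by $\tau$ of
\[
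\big(Q_\tau'(b)\,r\pd_rb\big)n+Q_\tau(b)\big(r\pd_rn-M(b)n\big),
\]
and $\|Q_\tau\|_{C^2}\lec\rho_*^{1/4}$. Thus $\|f_\rho-f_1\|_\cN\lec|\log\rho|\,\rho_*^{3/4}A$. Multiplying this radial function by $H^0(\hat x,y)$ increases its $\cN$ norm at most by a constant times
\[
\|H^0(\cdot,y)\|_{L^2(S^2)}\lec\rho/|1-\rho^2|,
\]
as one sees by integrating the test function over $S^2$ first. The product of the two bounds is integrable against $d\rho/\rho$.
\end{proof}

\subsection{The equation for the moment}\label{S32}

Let $b^\circ(\cdot,r)=e^{r^4\pd_t^2}\beta$, so that $b^\circ_\xi=e^{-\sigma^4}\beta_\xi$. Let $b=\zeta_1(r/\La)b^\circ$, where $\zeta_1$ is a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In \S\S\ref{S32}--\ref{S33}, $U^b$ stands for $U^{b(t,r)}(\hat x)$, and similarly for $W^b$ and $M^b$.

\begin{lemma}\label{lem:b}
We have $[b]+\|r^2\pd_tb\|_{L^2}\lec\eta$ and $\|r\pd_rb\|_\cN+\|\sV\|_\cB+\|1_\La\sV-U^b\|_\cN\lec\e$.
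\end{lemma}

\begin{proof}
We have $\sum_{\xi\ne0}|\beta_\xi|^2\le\eta^2$, and $dr/r=d\sigma/\sigma$ for $\xi\ne0$. So Parseval's identity and \eqref{Nrules} give $[b^\circ]+\|r^2\pd_tb^\circ\|_{L^2}+\|r\pd_rb^\circ\|_\cN\lec\eta$. The cut-off adds to $r\pd_rb$ a term of size $\e$ in $L^1$.

By \eqref{Sest}, the multiplier $r\int_0^\infty S(s,x)e^{-i\xi s}ds$ is $O((1+\sigma)^{-2})$, and it equals $S^0(\hat x)+O(\sigma)$. Hence
\[
\|rS*\beta\|_\cB\lec\e,\qquad rS*\beta=S^0(\hat x)b^\circ+O_\cN(\e).
\]
The iteration for $\sV=rS*\beta+\cQ(\sV\ot\sV)$ therefore converges in $\cB$, and $\|\sV\|_\cB\lec\e$. Let $U=U^{b^\circ}$. The steady integral equation for Landau solutions and Lemma \ref{lem:freeze}, with $M=0$ and $n=1$, give $U=S^0(\hat x)b^\circ+\cQ^0(U\ot U)+O_\cN(\e)$. By Lemma \ref{lem:H},
\[
\sV-U=\cQ^0\big(\sV\ot(\sV-U)+(\sV-U)\ot U\big)+O_\cN(\e).
\]
The Neumann series for this linear equation converges both in $L^\infty$ and in $\cN$. So $\|\sV-U\|_\cN\lec\e$. Finally, $\|1_\La U-U^b\|_{L^1}\lec\e$.
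\end{proof}

For $n=m$ or $n=m^\pm$, define
\[
\bar n(t,r)=\int\kappa(s)\,n(t-r^2s,r)\,ds,\qquad\cD(n)^2=\int\sum_\xi\sigma|\chi'(\sigma)|\,|n_\xi|^2d\mu .
\]
Then $\bar n_\xi=\chi n_\xi$ and $\E(n:\bar n)\ge|\E n|^2$. We integrate the identity
\[
r\pd_r\E(n:\bar n)+\sum_\xi\sigma|\chi'||n_\xi|^2=2\E(r\pd_rn:\bar n)
\]
from $r=0$. Since $\pd_rn=0$ for $r>\La$, this gives
\begin{equation}\label{energy}
\sup_r|\E n|^2+\cD(n)^2\lec\sup_{\rho\le\La}\,(r\pd_rn,1_\rho\bar n).
\end{equation}
In particular, by \eqref{apriori},
\[
Y:=\|m\|_*+\cD(m)+\|F\|_\La<\infty .
\]
We also have
\begin{gather}
\|\bar n\|_\cB+\|\cK n\|_\cB+\|r^2\pd_t\bar n\|_{L^2}+\|\cK n-K^0(\hat x)\bar n\|_\cN\lec\|n\|_*+\cD(n),\label{nb1}\\
\|r\pd_r\bar n-r\pd_rn\|_\cN\lec\cD(n)+[r\pd_rn].\label{nb2}
\end{gather}
Indeed, the sup norms are bounded by \eqref{Km}, and by writing $\kappa$ as a superposition of indicators of intervals. The other bounds follow from \eqref{Nrules} by comparing multipliers. Here $\sigma|\chi'|\sim\omega(1+\sigma)^{-4}$, while the multiplier of $\cK$ is $O((1+\sigma)^{-2})$ and equals $K^0(\hat x)+O(\sigma)$. The function in \eqref{nb2} has the coefficients $\sigma\chi'n_\xi-\omega\,r\pd_rn_\xi$.

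\begin{lemma}\label{lem:red}
We have
\[
r\pd_rm=M^b\bar m+O_\cN(\e Y+\|F\|_\La),\qquad r\pd_r\bar m=M^b\bar m+O_\cN(Y).
\]
\end{lemma}

\begin{proof}
Clearly $\|\sF\|_\cB+\|\sF\|_{L^1}\lec\|F\|_\La$. By \eqref{split}, \eqref{nb1} and a Neumann series in $\cB$, we get $\|\sw\|_\cB+\|\sG\|_\cB\lec Y$. Lemmas \ref{lem:H} and \ref{lem:b} then give
\begin{equation}\label{frozen}
\sG=B_{U^b}\sw+O_\cN(\e Y+\|F\|_\La),\qquad\sw=K^0(\hat x)\bar m+\cR^0(B_{U^b}\sw)+O_\cN(Y).
\end{equation}
Let $z=\sw-W^b\bar m$ and $Z=\|z\|_\cN$. This is finite, because $1_{2\La}z$ and $\cR\sG$ belong to $L^1$, and $z=\cK m-K^0(\hat x)\bar m+\cR\sG$ for $r>2\La$. By \eqref{frozen}, \eqref{WM} and \eqref{nb2},
\[
r\pd_rm=M^b\bar m+O_\cN(\e Y+\e Z+\|F\|_\La),\qquad r\pd_r\bar m=M^b\bar m+O_\cN(Y+\e Z).
\]
Apply Lemma \ref{lem:freeze} with $Q=B_{U^b}W^b$ and $n=\bar m$. In view of \eqref{WM}, it gives
\[
W^b\bar m=K^0(\hat x)\bar m+\cR^0(B_{U^b}W^b\bar m)+O_\cN(Y+\e Z).
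\]
Subtracting this from \eqref{frozen}, we get $Z\lec Y+\e Z$. Hence $Z\lec Y$.
\end{proof}

\subsection{Energy estimate}\label{S33}

\begin{lemma}\label{lem:en}
If $\e$ is small, then $\sup_r|\E m|+\cD(m)\le\frac14\|m\|_*+C(\|F\|_\La+\lambda\|F^-\|_\La)$.
\end{lemma}

\begin{proof}
Let $A=\|F^-\|_\La$. Since $B_Vw$ is symmetric, $r\pd_rm^-=\cI\sF^-$. So \eqref{energy} and \eqref{nb2} give
\begin{equation}\label{torque}
|m^-|\lec A\min(1,r^{1/2}),\qquad\cD(m^-)+\|r\pd_r\bar m^-\|_\cN\lec A .
\end{equation}
Let $\rho\le\La$. By Lemma \ref{lem:red},
\begin{equation}\label{e1}
(r\pd_rm^+,1_\rho\bar m^+)\le(M^b\bar m,1_\rho\bar m^+)+C(\e Y+\|F\|_\La)Y .
\end{equation}
Put $\delta=\eta/\lambda$, $P=J_\delta(b)\bar m^-$ and $P_0=J_0(b)\bar m^-$. By Lemma \ref{lem:M}, $M^b\bar m=M^b(\bar m^+-P_0)$, and $M^b$ is symmetric and nonpositive on $\M^+$. Completing the square,
\[
M^b\bar m:(\bar m^+-P)\le\tfrac14|M^b||P-P_0|^2\lec\frac{|b|^2\delta^4}{(|b|^2+\delta^2)^2}|\bar m^-|^2\le\delta^2|\bar m^-|^2 .
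\]
(Where $b=0$ the left side vanishes.) Hence
\begin{equation}\label{e2}
(M^b\bar m,1_\rho(\bar m^+-P))\le C\delta^2A^2\log\La\le C\lambda^2A^2 .
\end{equation}

We claim that
\begin{equation}\label{e3}
|(M^b\bar m,1_\rho P)|\lec\lambda AY .
\end{equation}
We have $|\nb^jJ_\delta(b)|\lec(|b|+\delta)^{-j}$ for $j\le2$. Thus $\|J_\delta(b)\|_\cB+\|r^2\pd_tJ_\delta(b)\|_{L^2}\lec\lambda$ by Lemma \ref{lem:b}, and $\|P\|_\cB\lec\lambda A$. By Lemma \ref{lem:red} we may replace $M^b\bar m$ by $r\pd_r\bar m^+$ in \eqref{e3}. We then integrate by parts in $r$. The boundary term is $O(AY)$. The term containing $r\pd_r\bar m^-$ is $O(\lambda AY)$ by \eqref{torque}.

It remains to bound $(r\pd_rJ_\delta(b),\phi)$ for $\phi=1_\rho\,\bar m^+\ot\bar m^-$. By \eqref{nb1}, $\|\phi\|_\infty+\|r^2\pd_t\phi\|_{L^2}\lec AY$. For $r\le\La$ we have $r\pd_rb=4r^4\pd_t^2b$, so
\[
r\pd_rJ_\delta(b)=4r^4\pd_t^2J_\delta(b)-4r^4\nb^2J_\delta(b)(\pd_tb,\pd_tb).
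\]
The first term contributes $O(\lambda AY)$ after one integration by parts in $t$. For the second we imitate the local time estimate for martingales. Choose $\Psi$ with $\Psi''(s)=(s^2+\delta^2)^{-1}$ and $|\Psi'|\le2/\delta$. For each component $b_j$ of $b$,
\[
\int_0^\La\E\frac{4r^4(\pd_tb_j)^2}{b_j^2+\delta^2}\,\frac{dr}r=\E\Psi(\beta_j)-\E\Psi(b_j(\cdot,\La))\le\frac{2\eta}\delta=2\lambda .
\]
So the second term has $L^1$ norm $O(\lambda)$ on $r\le\La$. This proves \eqref{e3}.

Combining \eqref{energy} with \eqref{torque}--\eqref{e3},
\[
\sup_r|\E m|^2+\cD(m)^2\lec\e Y^2+(\|F\|_\La+\lambda A)Y+\lambda^2A^2 .
\]
The lemma follows from Young's inequality and the definition of $Y$.
\end{proof}

\subsection{Removal of periodicity}\label{S34}

\begin{lemma}\label{lem:loc}
For arbitrary $\beta$ and $F$ as in Proposition \ref{prop} and \eqref{trunc}, $\|m\|_*\lec\|F\|_\La+\lambda\|F^-\|_\La$.
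\end{lemma}

\begin{proof}
Fix $\e$, $\eta$ and $\La$. Let $\mathfrak M$ be the supremum of $\|m\|_*$ over all data with $\|\beta\|_\infty\le\e$, $\osc\beta\le\eta$ and $\|F\|_\La+\lambda\|F^-\|_\La\le1$. By \eqref{apriori}, $\mathfrak M$ is finite, $\|\sw\|_\infty\lec1+\mathfrak M$ and $\|\sG\|_\infty\lec1+\e\mathfrak M$.

Take such data and a time interval, which we translate to $(0,L)$. Let $\beta^\#$ and $F^\#$ be the $L$-periodic functions which agree with $\beta$ and $F$ on $(0,L)$. They belong to the same class. The number
\[
D=\sup_{t<L,\ x}|\sG-\sG^\#|/\vartheta
\]
is finite by \eqref{apriori}. For $0<t<L$, integration in $r$ gives
\begin{equation}\label{mm}
|m-m^\#|(t,r)\lec D\,(r^2/t)^{1/4}.
\end{equation}
In $\cK(m-m^\#)$ we use \eqref{mm} for $s<t_+$ and \eqref{Km} for $s>t_+$. This gives $|\cK(m-m^\#)|\lec(D+\mathfrak M)\vartheta$ for $t<L$. By \eqref{split} and \eqref{weight}, $\sw-\sw^\#$ obeys the same bound. Now
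\[
\sG-\sG^\#=1_\La\big(B_\sV(\sw-\sw^\#)+B_{\sV-\sV^\#}\sw^\#\big)+\sF-\sF^\# ,
\]
so Lemma \ref{lem:V} yields $D\lec\e(D+\mathfrak M)+1$. Hence $D\lec1+\e\mathfrak M$. By \eqref{mm} and Lemma \ref{lem:en} for $m^\#$,
\[
\Big|\frac1L\int_0^Lm(t,\sqrt L)\,dt\Big|\le\tfrac14\mathfrak M+C(1+\e\mathfrak M).
\]
If $r^2\ge L$, then $L|m(t,r)-m(t,\sqrt L)|\lec L\log(r/\sqrt L)\|\sG\|_\infty\le r^2\|\sG\|_\infty$. Any interval $I$ splits into at most $1+|I|/r^2$ intervals of length at most $r^2$. Therefore $\|m\|_*\le\frac14\mathfrak M+C(1+\e\mathfrak M)$. Taking the supremum, we get $\mathfrak M\lec1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\mathcal W=\sup_{t,x}r^2|w|\min(1,\La/r)^{1/2}$, which is finite. Put $w_\La=\Theta(1_\La(B_Vw+F))$. By \eqref{Theta} with $\alpha=3/2$,
\[
r^2|w-w_\La|\lec(\e\mathcal W+\|F\|_\La)(r/\La)^{1/2}.
\]
The field $w_\La$ solves \eqref{trunc} with $F$ replaced by $F_\La=1_\La(F+B_V(w-w_\La))$, and
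\begin{equation}\label{FLa}
\|F_\La\|_\La\lec\|F\|_\La+\e^2\mathcal W,\qquad F_\La^-=1_\La F^- .
\end{equation}
Lemma \ref{lem:loc} and \eqref{apriori} give $\mathcal W\lec\|F\|_\La+\lambda\|F^-\|_\La+\e\mathcal W$. The last term is absorbed.
\end{proof}

\section{Spatial asymptotics}\label{S4}

In this section we prove Theorem \ref{th1}. Constants now depend on $R$ and $a$, and we may assume $a\le3$. The first step is valid for all $a>1$.

We cut off as in \cite{KMT}. Let $\tilde u=\zeta u+\nb\psi$, where $\psi$ is the Newtonian potential solving $-\Delta\psi=u\cdot\nb\zeta$. Then $\div\tilde u=0$ in $\R^3$, and
\[
|\nb\psi|\lec\Phi\langle x\rangle^{-2}+\e\langle x\rangle^{-3},\qquad\Phi\lec\e .
\]
Multiplying \eqref{NS} by $\zeta$ and putting gradients into the pressure, we see that $\tilde u$ solves the Stokes system in $\R\times\R^3$ with the force
\[
g-\nb\cdot(\zeta u\ot u+B_{\nb\zeta}u-\zeta F),\qquad g_j=T_{ij}\pd_i\zeta+\zeta f_{0j}.
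\]
Moreover $g=\beta_0\delta_0-\nb\cdot F_g$ with $F_g=x\ot\int_1^\infty g(t,sx)s^2ds$. By the uniqueness for \eqref{Stokes},
\begin{equation}\label{ut}
\tilde u=S*\beta_0+\Theta(\tilde u\ot\tilde u+F_1),\qquad F_1=\zeta u\ot u-\tilde u\ot\tilde u+B_{\nb\zeta}u-\zeta F+F_g .
\end{equation}
By \eqref{H},
\begin{equation}\label{F1}
|F_1|\lec\e r^{-2}\langle x\rangle^{1-a}+\e\Phi\langle x\rangle^{-3},\qquad|F_1^-|\lec\e r^{-2}\langle x\rangle^{1-a}.
\end{equation}
For $\|\beta\|_\infty\lec\e$ put $V=V^\beta$, $v=\tilde u-V$, $h=S*(\beta_0-\beta)$ and $w=v-h$. Then
\begin{gather}
v=h+\Theta F_1+\Theta(\tilde u\ot v+v\ot V),\label{veq}\\
w=\Theta(B_Vw+F_2),\qquad F_2=F_1+B_Vh+v\ot v .\label{weq}
\end{gather}

Now assume $a>2$ and \eqref{adm}. By \eqref{Theta} and \eqref{parts}, $|h|\lec\e r^{-1}\langle x\rangle^{-2}$. The Neumann series for the linear equation \eqref{veq} converges in $X_1$ and in $X_{7/4}$, so $|v|\lec\e r^{-1}\langle x\rangle^{-3/4}$. Consequently
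\[
\|F_2\|_\La\lec\e(1+\Phi\log\La),\qquad\|F_2^-\|_\La=\|F_1^-\|_\La\lec\e .
\]
For $|x|>R+1$ we have $u-V=w+h-\nb\psi$, and Proposition \ref{prop} with $\La=2+|x|$ gives \eqref{main}. For $R<|x|\le R+1$ the estimate is trivial. \qed

\medskip
\noindent{\it Remark.} Suppose that $\beta'-\beta$ and a primitive of it are $O(\e)$. The same argument applies with $V^{\beta'}$ in place of $\tilde u$ and with $F_1=0$. Then $F_2^-=0$, and so
\begin{equation}\label{VV}
|V^{\beta'}-V^\beta|\lec\e|x|^{-2}.
\end{equation}

\section{Optimality of the exponent}\label{S5}

In this section we prove Theorem \ref{th2}. It suffices to construct a flow which satisfies \eqref{H} with $C\e$ in place of $\e$.

\subsection{Flows with a constant torque}

Let $A_0x=e_3\times x$, and let $\zeta_0$ be smooth and supported in $|x|<\frac12$, with $\int\zeta_0=1$. For $\|\beta\|_\infty\le2\e$ let $u$ be the solution of
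\begin{equation}\label{ex}
u=S*\beta+\Theta(\e\zeta_0A_0)+\Theta(u\ot u)
\end{equation}
given by Lemma \ref{lem:V}. It solves \eqref{NS} for $|x|>\frac12$ with no force and zero flux. The pressure is $p=\beta\cdot x/(4\pi r^3)+\pd_i\pd_j(-\Delta)^{-1}(u_iu_j)$. By \eqref{ex} and \eqref{Sest}, $u$ is H\"older continuous in $x$ on $\frac12<|x|<3$, with norm $O(\e)$ uniformly in $t$. Inserting this in the formulas for $\nb u$ and $p$ gives \eqref{H} with $C\e$.

Testing the equation with $1-\zeta$ gives $\beta-\beta_0=\frac d{dt}\int(1-\zeta)u\,dx$. By \eqref{VV}, it is therefore enough to bound $w=u-V^\beta$ from below for this $\beta$. As in Section \ref{S4}, $|w|\lec\e r^{-1}\langle x\rangle^{-3/4}$ and
\begin{equation}\label{exw}
w=\Theta(B_Vw+F_2),\qquad F_2=\e\zeta_0A_0+w\ot w,\qquad\|F_2\|_\La\lec\e .
\end{equation}

\subsection{A force with rotating averages}

Let $N$ be a large integer and $\delta=\e/\sqrt N$. Let $\gamma=\gamma_1(\delta)\sim\delta^2$ be as in Lemma \ref{lem:M}. Since $N\gamma\lec\e^2$, there is a multiple $Q$ of $N$ with $q:=Q^{\gamma/2}\in[2,4]$. For $0\le k\le N$ put
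\[
r_k=Q^{k/2},\qquad\theta_k=k/\sqrt N,\qquad b_k=\delta\,e(\theta_k),\qquad e(\theta)=(\cos\theta,\sin\theta,0).
\]
We take $\La=r_N$. Then $(\e^2\log\La)^{1/4}\sim\sqrt N$.

We define sets $\Gamma_N\supset\dots\supset\Gamma_0$ of period $L=Nr_N^2$. Each $\Gamma_k$ is a union of blocks of length $Nr_k^2$. Let $\Gamma_N=\R$. To get $\Gamma_k$, remove from each block of $\Gamma_{k+1}$ its final piece of length $r_{k+1}^2$. The remaining interval, which we call a \emph{run}, is divided into $(N-1)Q/N$ blocks. Thus
\[
\E1_{\Gamma_k}=(1-1/N)^{N-k}\ge\tfrac14 .
\]
Let $d_k$ equal $b_k-b_{k+1}$ on $\Gamma_k$, equal $(N-1)(b_{k+1}-b_k)$ on $\Gamma_{k+1}\setminus\Gamma_k$, and vanish elsewhere. Define
\[
\beta^{(k)}=b_N+\sum_{k\le j<N}d_j,\qquad\beta=\beta^{(0)} .
\]
Then $\beta^{(k)}=b_k$ on $\Gamma_k$. Since $|b_{k+1}-b_k|\le\e/N$, we have $\|\beta\|_\infty\le2\e$.

We next check that the average $b=e^{r^4\pd_t^2}\beta$ is close to $b_k$ on $\Gamma_k$ for $r_k<r<r_{k+1}$. We have $|d_j|\le\e$ and $\E|d_j|\le2\e/N$. The mean total variation of $d_j$ is $O(\e/(Nr_{j+1}^2))$. Since $d_j$ has mean zero on each block of $\Gamma_{j+1}$, it has a primitive bounded by $\e r_{j+1}^2$. Interpolating between $L^1$ and $L^\infty$,
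\[
\E|(e^{r^4\pd_t^2}-1)d_j|^2\lec\delta^2r^2/r_{j+1}^2,\qquad\E|e^{r^4\pd_t^2}d_j|^2\lec\delta^2r_{j+1}^2/r^2 .
\]
We use the first bound for $j\ge k$ and the second for $j<k$. For $r_k<r<r_{k+1}$ this gives $(\E|b-\beta^{(k)}|^2)^{1/2}\lec\delta(r/r_{k+1}+r_k/r)$. As $|M^b-M^{b_k}|\lec\delta|b-b_k|+|b-b_k|^2$, it follows that
\begin{equation}\label{Mclose}
\sum_{k<N}\int_{r_k}^{r_{k+1}}\E\big(1_{\Gamma_k}|M^b-M^{b_k}|\big)\frac{dr}r\lec N\delta^2=\e^2 .
\end{equation}

\subsection{Growth of the moment}

Let $m$ be the moment of $1_\La(B_Vw+F_2)$. This is the moment for the truncated problem in the proof of Proposition \ref{prop}. We have $m^-=\e A_0$ for $r\ge1$, and $\lambda\lec\sqrt N$. By \eqref{exw}, \eqref{FLa} and Lemmas \ref{lem:en} and \ref{lem:loc}, $\mathcal W+Y\lec\e\sqrt N$. So Lemma \ref{lem:red} gives
\begin{equation}\label{err}
\|r\pd_rm-M^b\bar m\|_\cN\lec\e+\e^2\sqrt N .
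\end{equation}

Let $P(\theta)=e(\theta)\ot e(\theta)-I/3$, $P_k=P(\theta_k)$ and $P_k'=P'(\theta_k)$. Then $P_k:P_k'=0$ and $|P_k'|^2=2$. By Lemma \ref{lem:M},
\[
M^{b_k}P_k=0,\qquad M^{b_k}P_k'=-\gamma P_k',\qquad M^{b_k}A_0=\nu\gamma P_k',\qquad\nu=\nu(b_k)\ge\tfrac12 .
\]
We test \eqref{err} with the function $\phi$ which vanishes outside $1<r<\La$ and is given by
\[
\phi=1_{\Gamma_k}(t)E(r),\qquad E(r)=P_k+\frac{(r/r_k)^\gamma}{(q-1)\sqrt N}P_k'\qquad(r_k<r<r_{k+1}).
\]
On this interval $r\pd_rE=-M^{b_k}E$, and
\begin{equation}\label{gain}
\int_{r_k}^{r_{k+1}}E:M^{b_k}A_0\,\frac{dr}r=\frac{2\nu}{\sqrt N}.
\end{equation}
The function $E$ is bounded. Its jump at $r_{k+1}$, $k\le N-2$, is $P_{k+1}-P_k-P_k'/\sqrt N+O(1/N)=O(1/N)$. Moreover
\[
\E|1_{\Gamma_k}(\cdot+s)-1_{\Gamma_k}|^2\le\frac2N\sum_{j\ge k}\min(1,|s|/r_{j+1}^2).
\]
By \eqref{tail}, each interval $(r_k,r_{k+1})$ therefore contributes $O(1/N)$ to $[\phi]^2$. Hence $\|\phi\|_\cB\lec1$.

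Integrate $(r\pd_rm,\phi)$ by parts on each interval. The runs and the removed pieces have length at least $r_{k+1}^2$. So
\[
|\E(1_{\Gamma_k}m(\cdot,r))|\le2\|m\|_*\quad(r\le r_{k+1}),\qquad|\E(1_{\Gamma_{k+1}\setminus\Gamma_k}m(\cdot,r_{k+1}))|\le\tfrac2N\|m\|_* .
\]
Thus the boundary terms add up to $O(\|m\|_*)$. Using \eqref{Mclose}, $\|\bar m\|_\infty\lec\|m\|_*$ and the symmetry of $M^{b_k}$ on $\M^+$, we obtain
\[
\frac{(M^b\bar m-r\pd_rm,\phi)}{4\pi}=\sum_{k<N}\int_{r_k}^{r_{k+1}}\E\Big(1_{\Gamma_k}\big\{\e E:M^{b_k}A_0+M^{b_k}E:(\bar m-m)\big\}\Big)\frac{dr}r+O(\|m\|_*).
\]
By \eqref{gain}, the first term in braces contributes at least $\e\sqrt N/4$. For the second, let $I$ be a run of $\Gamma_k$ and $r\le r_{k+1}$. By \eqref{tail},
\[
\Big|\int_I(\bar m-m)\,dt\Big|\lec\|m\|_*\int\kappa(s)\min\big(r^2(1+|s|),|I|\big)\,ds\lec\|m\|_*|I|\frac r{r_{k+1}} .
\]
Since $|M^{b_k}E|\lec\gamma$ and $N\gamma\lec1$, the second term contributes $O(\|m\|_*)$. With \eqref{err} we conclude that
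\[
\e\sqrt N\lec\|m\|_*+\e+\e^2\sqrt N .
\]
Hence $\|m\|_*\gtrsim\e\sqrt N$ when $\e$ is small and $N$ is large.

Now $m(t,r)=m(t,\La)$ for $r\ge\La$, and $r^3|B_Vw+F_2|\lec\e r^2|w|+\e$. So \eqref{mw} provides a point $(t_N,x_N)$ with $|x_N|<2\La$ and
\[
|x_N|^2|w(t_N,x_N)|\gtrsim\e\sqrt N .
\]
Since $|w|\lec\e/r$, we have $|x_N|\to\infty$ as $N\to\infty$. Also $\e\sqrt N\gtrsim\e^{3/2}(\log|x_N|)^{1/4}$.

It remains to combine these examples into one flow. By Lemma \ref{lem:V}, applied to $u$ and to $V$, the lower bound at $(t_N,x_N)$ survives, up to a factor $2$, any change of $\beta$ outside a sufficiently long bounded time interval, provided that $\|\beta\|_\infty\le2\e$. Translate these intervals, one for each large $N$, to disjoint positions. Let $\beta$ equal the corresponding translated force on each of them, and zero elsewhere. The flow \eqref{ex} for this $\beta$ proves Theorem \ref{th2}. \qed

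\section{Criterion for a Landau profile}\label{S6}

In this section we prove Theorem \ref{th3}. Since $u-\tilde u=O(|x|^{-2})$, we may work with $v=\tilde u-U^b$.

\emph{Necessity.} For any $b\in\R^3$, the field $v$ solves the Stokes system with the force
\[
(\beta_0-b)\delta_0-\nb\cdot(\tilde u\ot v+v\ot U^b+F_1).
\]
Let $\varphi$ be smooth, divergence-free, supported in $|x|<2$, and equal to a given unit vector for $|x|\le1$. Test with $\varphi(x/\rho)$, $\rho=\sqrt L$, and integrate over a time interval of length $L$. This gives
\[
\varrho(L)\le C(1+\|U^b\|_{X_1})\sup_t\int_{|x|<2\rho}|v|\,dx+C\rho^4\sup_{t,\ |x|>\rho}|F_1| .
\]
By \eqref{F1}, the last term is $O(\rho^{3-\min(a,2)})$. The first term is $o(\rho^2)$ in case (i) and $O(\rho^{3-\alpha})$ in case (ii).

\emph{Sufficiency.} If $\varrho(L)=o(L)$, then $|b|\le\|\beta_0\|_\infty\lec\e$. So \eqref{veq} and \eqref{weq} hold with $\beta\equiv b$. Let $X_1^0$ be the space of $f\in X_1$ with $\sup_t|f|=o(|x|^{-1})$ at infinity. It is the closure of $X_1\cap X_{3/2}$ in $X_1$. By \eqref{parts}, \eqref{F1} and \eqref{Theta}, $h$ and $\Theta F_1$ lie in $X_1^0$, and the contraction $v\mapsto\Theta(\tilde u\ot v+v\ot U^b)$ preserves this space. Hence $v\in X_1^0$, which proves (i).

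In case (ii), \eqref{parts} gives $h\in X_1\cap X_\alpha$, and \eqref{F1} gives $F_1\in X_2\cap X_{\alpha+1}$. The Neumann series for \eqref{veq} shows that $v\in X_1\cap X_{\min(\alpha,7/4)}$. This is the assertion if $\alpha\le7/4$. If $\alpha>7/4$, then $F_2\in X_2\cap X_{\alpha+1}$, so $\|F_2\|_\La=O(\La^{2-\alpha})$. Proposition \ref{prop} with $\eta=0$ gives $w=O(|x|^{-\alpha})$, and hence $v=w+h=O(|x|^{-\alpha})$. \qed

\end{document}
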